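\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\Hyp}{\mathbb{H}^3}
\newcommand{\Grp}{\mathcal{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\spn}[1]{\left\langle#1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CR}{\operatorname{cr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Discrete Weierstrass-type representations via projections of $\C^2$}
\author{Claude}
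\date{Autonomous unpublished manuscript}

\begin{abstract}
Pember, Polly and Yasumoto proved that the discrete linear Weingarten surfaces of Bryant and Bianchi type are those given by a Weierstrass-type representation. They identified this representation, and several others, as $\Omega$-dual transforms of lightlike Gauss maps. We give a short, self-contained proof that uses only the linear algebra of $2\times2$ matrices. In place of Moutard lifts and the theory of the Calapso transformation, we evaluate one quadratic polynomial at four points and invert a matrix. The proof also yields the exact non-degeneracy conditions for a representation to exist.
\end{abstract}

\maketitle

\section{Introduction}

A class of discrete surfaces can be specified by a curvature condition, using the mixed areas of \cite{BPW}, or by a formula that builds its members from discrete holomorphic functions. Such Weierstrass-type formulas are available for
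\begin{itemize}
\item minimal surfaces in Euclidean space \cite{BP} and maximal surfaces in Lorentz space \cite{Y},
\item surfaces of constant mean curvature (cmc) $1$ in hyperbolic space \cite{HJ},
\item linear Weingarten surfaces of Bryant type (BrLW) in hyperbolic space and of Bianchi type (BiLW) in de Sitter space \cite{HRSY,RY}.
\end{itemize}

For the last family, Rossman and Yasumoto \cite{RY} verified that the formula implies the curvature condition. The converse is due to Pember, Polly and Yasumoto \cite[Thm 4.11]{PPY}; the case of flat fronts was also treated by Dubois, Hertrich-Jeromin and Szewieczek \cite{DHS}, by way of Darboux pairs. Moreover, following the smooth theory of \cite{P}, it is shown in \cite[Thms 4.1, 4.4, 4.7, 4.12]{PPY} that each of the formulas above produces an $\Omega$-dual of a lightlike Gauss map.

The proof in \cite{PPY} is the only one we know for the general case. It imports three results on isothermic nets from \cite{BS,BCHPR,BHR}: the existence of Moutard lifts and their relation to cross ratios, the description of closed $1$-forms by such lifts, and the flatness of a family of connections. It then shows that the Calapso transformation preserves Moutard lifts and is additive in its parameter, and obtains the holomorphic data as a Calapso transform.

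We prove the same representation theorems without these ingredients. We keep the reduction of \cite{PPY} to a pair $(x,g)$ of vanishing mixed area, and its idea of transporting $x$ along edges by hyperbolic rotations. We write each rotation as $I-aP$, where $P$ is a projection of $\C^2$. Two observations then suffice.
\begin{itemize}
\item Holomorphicity, integrability and the curvature condition all say that one and the same quadratic polynomial vanishes (Proposition \ref{prop:face}).
\item If a matrix function has increments of the form $I-aP$, then so does its inverse (Lemma \ref{lem:inverse}).
\end{itemize}
Applied to a frame and to its inverse, the first observation gives both directions of the theorem.

Both observations have predecessors. The equivalences in Proposition \ref{prop:face} are known for isothermic nets in general \cite{BP,HJ,BCHPR}. Connections of the form $I-aP$, with their linear integrability condition, go back to \cite{HJ}, and the closed $\mathfrak{sl}(2,\C)$-valued $1$-forms that we meet also occur in \cite{LP}. Lemma \ref{lem:inverse} discretises the duality of Umehara and Yamada \cite{UY}. It appears in \cite[Rem 4.6]{PPY}, downstream of the Calapso theory; see also \cite{HJ}, \cite{DHS} for flat fronts, and Lam's inversion of osculating M\"obius transformations between circle patterns \cite{Lam}. Our contribution is to prove these two facts directly and to show that they carry the whole argument. No result from the literature is used in the proofs.

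Section \ref{sec:prelim} collects the linear algebra. Section \ref{sec:frames} recalls Christoffel and $\Omega$-duality and proves the two observations. In Section \ref{sec:reps} we derive the representations in hyperplanes and in quadrics, and then the main result, Theorem \ref{thm:main}, on BrLW and BiLW surfaces. Its statement spells out non-degeneracy conditions that are tacit in \cite{PPY}, and shows them to be necessary. Remarks \ref{rem:regular} and \ref{rem:signs} compare the hypotheses and sign conventions in detail.

\section{Preliminaries}\label{sec:prelim}

We realise $\R^{3,1}$ as the space of Hermitian $2\times2$ matrices, with inner product
\[
(X,Y)=-\tfrac12\tr(X\widetilde Y),\qquad\text{where }\widetilde Y=(\tr Y)I-Y .
\]
Thus $\widetilde XX=(\det X)I$ and $(X,X)=-\det X$. An orthonormal basis is
\[
e_0=I,\quad e_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
e_2=\begin{pmatrix}0&\ii\\-\ii&0\end{pmatrix},\quad
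e_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The group $\Grp=\{E\in GL(2,\C):\det E\in\R\}$ acts by isometries via
\begin{equation}\label{eq:action}
E\cdot X=\frac{EXE^*}{\det E}.
\end{equation}
It also acts on $\CP=\C\cup\{\infty\}$, where $z\in\C$ stands for the line through $(z,1)^T$.

The non-zero lightlike vectors are the matrices $\pm vv^*$ with $v\in\C^2\setminus\{0\}$. We call $\pm vv^*$ a \emph{lift} of the point $\C v\in\CP$. If $g$ is a lift of $\phi$, then $E\cdot g$ is a lift of $E\phi$. Lifts of two distinct points span a Lorentzian plane, and lifts of three distinct points are linearly independent.

Let $\phi_i\ne\phi_j$ be points of $\CP$ with lifts $g_i,g_j$. Denote by $P_{ij}=P^\phi_{ij}$ the projection of $\C^2$ with image $\phi_i$ and kernel $\phi_j$. For finite points,
\begin{equation}\label{eq:P}
P_{ij}=\frac1{\phi_i-\phi_j}\begin{pmatrix}\phi_i\\1\end{pmatrix}\begin{pmatrix}1&-\phi_j\end{pmatrix}.
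\end{equation}
We need three properties of these projections.
\begin{enumerate}
\item[(P1)] \emph{$P_{ij}+P_{ji}=I$ and $P_{ij}P_{jk}=0$.} This is clear from the images and kernels.

\item[(P2)] \emph{For real $a\neq1$, the matrix $I-aP_{ij}$ has determinant $1-a$. Its action multiplies $g_i$ by $1-a$, divides $g_j$ by $1-a$, and fixes $\spn{g_i,g_j}^\perp$ pointwise.} Indeed, after applying an element of $SL(2,\C)$ we have $(\phi_i,\phi_j)=(\infty,0)$, and the matrix is $\operatorname{diag}(1-a,1)$.

\item[(P3)] \emph{The map $X\wedge Y\mapsto X\widetilde Y-Y\widetilde X$ is a real linear isomorphism $\Lambda^2\R^{3,1}\to\mathfrak{sl}(2,\C)$, under which}
\[
\frac{g_i\wedge g_j}{(g_i,g_j)}\longmapsto-4\left(P_{ij}-\tfrac12I\right).
\]
Indeed, up to sign the six basis vectors $e_r\wedge e_s$ go to $2e_n$ and $2\ii e_n$, $n=1,2,3$. Further, $g_i\widetilde g_j$ has image in $\phi_i$, annihilates $\phi_j$ and has trace $-2(g_i,g_j)$, so it equals $-2(g_i,g_j)P_{ij}$.
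\end{enumerate}

\section{Discrete Christoffel pairs and frames}\label{sec:frames}

All maps are defined on $\Z^2$. Nothing changes on a rectangle in $\Z^2$, so local statements are included. Faces $(ijkl)$ are labelled anticlockwise from the lower left vertex, and $\sum_\partial$ denotes summation over $(rs)=(ij),(jk),(kl),(li)$. An edge is \emph{positive} if it points to the right or upwards. An \emph{edge function} is a real function on unoriented edges. We put $dx_{ij}=x_i-x_j$ on edges and $\delta x_{ik}=x_i-x_k$ on diagonals. A map into $\CP$ is \emph{regular} if it takes four distinct values on each face.

\subsection{Christoffel and \texorpdfstring{$\Omega$}{Omega}-duality}

We use the terminology of \cite[Sect 3]{PPY}. Two maps $x,y$ into $\R^{3,1}$ are \emph{edge-parallel} if $dx_{ij}\wedge dy_{ij}=0$ on each edge. Their \emph{mixed area} is the symmetric expression
\[
A(x,y)=\tfrac14\left(\delta x_{ik}\wedge\delta y_{jl}-\delta x_{jl}\wedge\delta y_{ik}\right).
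\]
A map $x$ is \emph{circular} if each face is planar and admits a vector $c$ such that $(x-c,x-c)$ takes the same value at its four vertices. Edge-parallel circular maps with vanishing mixed area are \emph{Christoffel dual}. If $x$ is Christoffel dual to a lightlike map $g$ and $G=\spn g$, then the family of null lines $L=x+G$ is said to be \emph{$\Omega$-dual} to its \emph{lightlike Gauss map} $G$.

\begin{lem}\label{lem:area}
Let $g$ be a lift of a regular map, and let $dx=\kappa\,dg$ for an edge function $\kappa$. Then
\begin{equation}\label{eq:area}
2A(x,g)=\sum\nolimits_\partial\kappa_{rs}\,g_r\wedge g_s .
\end{equation}
If this vanishes on all faces and $\kappa$ has no zeros, then $x$ and $g$ are Christoffel dual.
\end{lem}

\begin{proof}
Summing $\kappa_{rs}\,g_r\wedge g_s=\frac12(g_r+g_s)\wedge(x_s-x_r)$ around the face gives \eqref{eq:area}. It remains to check circularity.

If $\kappa$ is constant around the face, then $x=\kappa g+c$ there, and $A(g,g)=0$. So the diagonals of $g$ are parallel, both faces are planar, and $(x-c,x-c)=(g,g)=0$.

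Otherwise, say $\kappa_{jk}\neq\kappa_{kl}$. Then $\sum_\partial dg=0$ and $\sum_\partial\kappa\,dg=0$ are independent relations between the four edges of $g$, so again both faces are planar. Choose $c$ such that $h=(x-c,g)$ vanishes at $i,j,l$. Since $(dx_{rs},g_r+g_s)=0$, we have $d(x-c,x-c)=2\kappa\,dh$. Summing around the face gives $h_k=0$, so $(x-c,x-c)$ is constant.
\end{proof}

The next lemma is the edge computation behind \cite[Prop 4.2]{PPY}.

\begin{lem}\label{lem:edge}
Let $g_i,g_j$ be lifts of distinct points, let $(x_i,g_i)=(x_j,g_j)=-1$, and let $b\in\R$. The equation
\begin{equation}\label{eq:edge}
dx_{ij}=\frac{b}{(g_i,g_j)}\,dg_{ij}
\end{equation}
implies $(x_i,g_j)=(x_j,g_i)=b-1$. For $b\ne1$ it is equivalent to $x_i=(I-bP_{ij})\cdot x_j$.
\end{lem}

\begin{proof}
A vector is determined by its component in $\spn{g_i,g_j}^\perp$ and its products with $g_i$ and $g_j$. Compare these on both sides of each equation, using (P2) for the second. Each equation says that $dx_{ij}\in\spn{g_i,g_j}$ and $(x_i,g_j)=(x_j,g_i)=b-1$.
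\end{proof}

\subsection{Discrete holomorphic maps and their frames}

The cross ratio of a regular map $\phi$ on a face is
\[
\CR\phi=\frac{(\phi_i-\phi_j)(\phi_k-\phi_l)}{(\phi_j-\phi_k)(\phi_l-\phi_i)}.
\]

\begin{defi}\label{def:holo}
A regular map $\phi$ is \emph{discrete holomorphic}, with \emph{edge-labelling} $m$, if $m$ is an edge function without zeros such that $m_{ij}=m_{kl}$, $m_{jk}=m_{li}$ and $\CR\phi=m_{il}/m_{ij}$ on each face.
\end{defi}

As in \cite{DHS}, we allow cross ratios of either sign. Formula \eqref{eq:data} below will tell us when they are negative, as is required in \cite{PPY}.

\begin{prop}\label{prop:face}
Let $\phi$ be a regular map with lift $g$, and let $a$ be an edge function. On each face the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $a_{ij}=a_{kl}=a_{jk}\CR\phi=a_{li}\CR\phi$;
\item $(I-a_{ij}P_{ij})(I-a_{jk}P_{jk})=(I-a_{il}P_{il})(I-a_{lk}P_{lk})$;
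\item $\displaystyle\sum\nolimits_\partial\frac{a_{rs}}{(g_r,g_s)}\,g_r\wedge g_s=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The conditions are $SL(2,\C)$-invariant, so we may take the four points to be finite. Put
\[
M=a_{ij}P_{ij}+a_{jk}P_{jk}-a_{il}P_{il}-a_{lk}P_{lk}.
\]
By (P1), condition (ii) says that $M=0$, and the trace-free part of $M$ is $\sum_\partial a_{rs}(P_{rs}-\frac12I)$. By (P3), condition (iii) therefore says that $M$ is scalar. This holds if and only if $M$ maps each vector $u=(z,1)^T$ to a multiple of itself, that is, if and only if the polynomial
\[
q(z)=\det(u,Mu)=\sum\nolimits_\partial a_{rs}\frac{(z-\phi_r)(z-\phi_s)}{\phi_r-\phi_s}
\]
is zero. As $\deg q\le2$, this means that $q$ vanishes at the four points $\phi_i,\phi_j,\phi_k,\phi_l$. Only two terms survive at $\phi_i$:
\[
q(\phi_i)=\frac{(\phi_i-\phi_k)(\phi_i-\phi_l)}{\phi_k-\phi_l}\,\bigl(a_{kl}-a_{jk}\CR\phi\bigr).
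\]
A cyclic shift of the vertices inverts the cross ratio, so the four equations read
\[
a_{kl}=a_{jk}\CR\phi,\quad a_{kl}=a_{li}\CR\phi,\quad a_{ij}=a_{li}\CR\phi,\quad a_{ij}=a_{jk}\CR\phi .
\]
Hence (ii)$\Rightarrow$(iii)$\Leftrightarrow$(i). Finally, (i) makes $M$ scalar with trace $a_{ij}+a_{jk}-a_{il}-a_{lk}=0$, which gives (ii).
\end{proof}

\begin{defi}
Let $\psi$ be regular and let $a$ be an edge function that omits the values $0$ and $1$. A \emph{frame} for $(\psi,a)$ is a map $E:\Z^2\to\Grp$ such that
\begin{equation}\label{eq:frame}
E_j=E_i\bigl(I-a_{ij}P^\psi_{ij}\bigr)\qquad\text{on every positive edge }(ij).
\end{equation}
\end{defi}

Condition (ii) is the integrability condition of \eqref{eq:frame}. So a frame exists if and only if $\psi$ is discrete holomorphic with edge-labelling $1/a$, and its value at one vertex can then be prescribed freely.

\begin{lem}\label{lem:inverse}
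Let $E$ be a frame for $(\psi,a)$. Define $\phi=E\psi$, and define $b$ by $(1-a)(1-b)=1$. Then $\phi$ is regular and $E^{-1}$ is a frame for $(\phi,b)$.
\end{lem}

\begin{proof}
The matrix $E_i^{-1}E_j$ fixes the points $\psi_i$ and $\psi_j$. Hence $E_i$ maps $\psi$ to $\phi$ at the vertex $i$ and at all its neighbours. Any two vertices of a face are adjacent or have a common neighbour, so $\phi$ is regular. It also follows that $E_iP^\psi_{ij}E_i^{-1}=P^\phi_{ij}$. Thus $E_jE_i^{-1}=I-a_{ij}P^\phi_{ij}$ on positive edges, and inverting gives $E_iE_j^{-1}=I-b_{ij}P^\phi_{ij}$.
\end{proof}

\section{The Weierstrass-type representations}\label{sec:reps}

Fix $\mu\in\R$. By \emph{Weierstrass data} we mean a discrete holomorphic function $\psi:\Z^2\to\C$ with edge-labelling $m$, such that $T=1-\mu|\psi|^2$ has no zeros. Set
\begin{equation}\label{eq:model}
\p=\begin{pmatrix}1&0\\0&-\mu\end{pmatrix},\qquad
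\hat g=\frac2T\begin{pmatrix}|\psi|^2&\psi\\\overline\psi&1\end{pmatrix}.
\end{equation}
Then $(\p,\p)=\mu$ and
\begin{equation}\label{eq:pairing}
(vv^*,\p)=-\tfrac12\left(|v_2|^2-\mu|v_1|^2\right)\qquad\text{for }v\in\C^2 .
\end{equation}
So $\hat g$ is the unique lift of $\psi$ with $(\hat g,\p)=-1$.

\subsection{Surfaces in hyperplanes}

This subsection is not needed later. Consider the equation
\begin{equation}\label{eq:hyperplane}
dx_{ij}=\frac1{m_{ij}}\left(\bigl(P^\psi_{ij}-\tfrac12I\bigr)\p+\p\bigl(P^\psi_{ij}-\tfrac12I\bigr)^*\right).
\end{equation}
By \eqref{eq:P}, its right-hand side equals
\[
\Re\frac{\frac{1+\mu}2(\psi_i+\psi_j)e_0+(1+\mu\psi_i\psi_j)e_1+\ii(1-\mu\psi_i\psi_j)e_2+\frac{1-\mu}2(\psi_i+\psi_j)e_3}{m_{ij}(\psi_i-\psi_j)},
\]
where $\Re$ is applied to the coefficients. This is the formula of \cite[Sect 4.1]{PPY}, with $\mu$ replaced by $-\mu$.

Proposition \ref{prop:face}(iii) holds for $(\psi,1/m)$. By (P3), the right-hand side of \eqref{eq:hyperplane} therefore sums to zero around each face, so $x$ exists. The normal form used for (P2) shows that the map $X\mapsto P_{ij}X+XP_{ij}^*-X$ fixes $\hat g_i$, negates $\hat g_j$ and annihilates $\spn{\hat g_i,\hat g_j}^\perp$. The component of $\p$ in $\spn{\hat g_i,\hat g_j}$ is $-(\hat g_i+\hat g_j)/(\hat g_i,\hat g_j)$, so
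\[
dx_{ij}=-\frac{d\hat g_{ij}}{m_{ij}(\hat g_i,\hat g_j)} .
\]
Hence $(dx,\p)=0$, and by Lemma \ref{lem:area} the maps $x$ and $\hat g$ are Christoffel dual. The equation $A(x,\hat g)=0$ is the condition of zero mean curvature, and we have proved:

\begin{thm}[{\cite[Thm 4.1]{PPY}}]
For $\mu=-1,0,1$, formula \eqref{eq:hyperplane} defines a discrete surface $x$ of zero mean curvature in Euclidean, isotropic and Lorentz $3$-space, respectively. In each case $x+\spn{\hat g}$ is $\Omega$-dual to the prescribed lightlike Gauss map $\spn{\hat g}$.
\end{thm}

\subsection{Surfaces in quadrics}

\begin{defi}\label{def:pair}
A \emph{$\mu$-pair} consists of edge-parallel maps $x,g:\Z^2\to\R^{3,1}$ with
\begin{equation}\label{eq:normal}
(x,x)=\mu,\qquad(x,g)=-1,\qquad(g,g)=0
\end{equation}
and $A(x,g)=0$. Let $\phi:\Z^2\to\CP$ be the map lifted by $g$. The pair is \emph{regular} if $\phi$ is regular, $x$ is not constant, and $(x_i,g_j)\ne0$ on every edge.
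\end{defi}

For $\mu\neq0$, the substitution $n=-(x+\mu g)/\sqrt{|\mu|}$ turns $g$ into a Gauss map of $x$ in the quadric $(x,x)=\mu$. The condition $A(x,g)=0$ becomes $A(x,n)=-A(x,x)/\sqrt{|\mu|}$. So $\mu$-pairs are the discrete surfaces of constant mean curvature $1/\sqrt{|\mu|}$ in that quadric. For $\mu=0$ they are the surfaces in the light cone that are called intrinsically flat in \cite{PPY}.

Take Weierstrass data $(\psi,m)$ and a real number $\lambda\ne0$ different from all $m_{ij}$. Let $E$ be a frame for $(\psi,a)$, where $a=\lambda/m$, and put
\begin{equation}\label{eq:rep}
x=E\cdot\p,\qquad g=E\cdot\hat g .
\end{equation}
Then \eqref{eq:normal} holds and $g$ lifts $\phi=E\psi$. By Lemma \ref{lem:inverse}, $\phi$ is regular and $E^{-1}$ is a frame for $(\phi,b)$. So $x_i=(E_iE_j^{-1})\cdot x_j=(I-b_{ij}P^\phi_{ij})\cdot x_j$ on positive edges, and Lemma \ref{lem:edge} gives \eqref{eq:edge}. Since $(\phi,b)$ has a frame, it satisfies Proposition \ref{prop:face}(iii), which by \eqref{eq:area} says that $A(x,g)=0$. As $b$ omits $0$ and $1$, we conclude that $(x,g)$ is a regular $\mu$-pair.

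Conversely, let $(x,g)$ be a regular $\mu$-pair, and define an edge function $b$ by \eqref{eq:edge}. By \eqref{eq:area}, $(\phi,b)$ satisfies Proposition \ref{prop:face}(iii), and hence (i) and (ii). If $b$ vanished on one edge, then by (i) it would vanish on all edges, and $x$ would be constant. Also $b_{ij}-1=(x_i,g_j)\neq0$. Thus $(\phi,b)$ has a frame $F$, and $F\cdot x$ is constant by Lemma \ref{lem:edge}.

We choose the initial value of $F$ so that $F\cdot x=\p$ and $F\phi$ omits $\infty$. At one vertex $o$, diagonalise $x_o=U\operatorname{diag}(\rho,-\mu/\rho)U^*$ with $U\in SU(2)$ and $\rho\ne0$. Then $F_o^{-1}=U\operatorname{diag}(\rho,1)$ gives $F\cdot x=\p$. This persists if we multiply $F$ on the left by
\[
S_t=\begin{pmatrix}1&t\\\mu t&1\end{pmatrix},\qquad t\in\R,\quad\mu t^2<1,
\]
because $S_t\cdot\p=\p$. If $F_i\phi_i=\C v$, then $S_tF_i\phi_i=\infty$ means $\mu tv_1+v_2=0$. Here $\mu v_1$ and $v_2$ are not both zero, by \eqref{eq:pairing} and $(F\cdot g,\p)=-1$. So each of the countably many vertices excludes at most one value of $t$, and we take any other value.

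Now put $\psi=F\phi$ and $E=F^{-1}$. The lift $F\cdot g$ of $\psi$ has product $-1$ with $\p$, so $T\neq0$ and $F\cdot g=\hat g$. This is \eqref{eq:rep}. By Lemma \ref{lem:inverse}, $\psi$ is regular and $E$ is a frame for $(\psi,a)$, where $(1-a)(1-b)=1$. Since $(\psi,a)$ has a frame, $\psi$ is discrete holomorphic with edge-labelling $m=\lambda/a$, for any $\lambda\neq0$.

In both directions we have $b_{ij}-1=(x_i,g_j)$ and $a=b/(b-1)$, as well as $\CR\psi=a_{ij}/a_{il}$ and $\CR\phi=b_{ij}/b_{il}$. Together with Lemma \ref{lem:area}, this proves:

\begin{thm}[{cf.\ \cite[Thm 4.7]{PPY}}]\label{thm:quadric}
The pairs \eqref{eq:rep} are exactly the regular $\mu$-pairs. For each of them $x$ and $g$ are Christoffel dual, so that $x+G$ is $\Omega$-dual to $G=\spn g$. The data and the pair are related by
\begin{equation}\label{eq:data}
1-\frac\lambda{m_{ij}}=-\frac1{(x_i,g_j)},\qquad
\CR\psi=\frac{(x_i,g_l)}{(x_i,g_j)}\,\CR\phi .
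\end{equation}
\end{thm}

\begin{rem}
One may prescribe $\phi$ instead of $\psi$. The first half of the argument used only that $F=E^{-1}$ is a frame for $(\phi,b)$ and that $\phi$ has a lift $g$ with $(x,g)=-1$. So any frame $F$ of a discrete holomorphic map $\phi$ gives a regular $\mu$-pair with $x=F^{-1}\cdot\p$, provided that $x$ is nowhere orthogonal to the lifts of $\phi$. The second half shows that all regular $\mu$-pairs arise in this way. This is \cite[Thm 4.4]{PPY}.
\end{rem}

\subsection{Linear Weingarten surfaces of Bryant and Bianchi type}

Let $x^+,x^-$ be edge-parallel circular maps with
\begin{equation}\label{eq:unit}
(x^\pm,x^\pm)=\mp1,\qquad(x^+,x^-)=0 .
\end{equation}
Thus $x^-$ lies in de Sitter space, and $x^+$ lies in the two-sheeted hyperboloid whose upper sheet is $\Hyp$. With the Gauss maps $n^\pm=-x^\mp$, the curvatures of $x^\pm$ are defined by
\[
A(x^\pm,n^\pm)=-H^\pm A(x^\pm,x^\pm),\qquad A(n^\pm,n^\pm)=K^\pm A(x^\pm,x^\pm).
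\]
The surface $x^+$ is BrLW, respectively $x^-$ is BiLW, with parameter $\mu$ if
\[
(\mu\pm1)K^\pm-2\mu H^\pm+(\mu\mp1)=0 .
\]
After multiplication by $A(x^\pm,x^\pm)$, both conditions become
\begin{equation}\label{eq:LW}
(\mu-1)A(x^+,x^+)-2\mu A(x^+,x^-)+(\mu+1)A(x^-,x^-)=0,
\end{equation}
which also makes sense on faces of zero area. If \eqref{eq:LW} holds, we call $(x^+,x^-)$ a \emph{BrLW/BiLW pair}. The following change of variables is that of \cite[Lem 4.8]{PPY}.

\begin{lem}\label{lem:change}
The substitution $x^\pm=x+\frac{\mu\pm1}2\,g$ makes \eqref{eq:unit} equivalent to \eqref{eq:normal}, and \eqref{eq:LW} equivalent to $A(x,g)=0$. The maps $x^\pm$ are edge-parallel if and only if $x$ and $g$ are.
\end{lem}

\begin{proof}
The inverse substitution is
\[
g=x^+-x^-,\qquad x=\tfrac{1-\mu}2\,x^++\tfrac{1+\mu}2\,x^- .
\]
Expanding the inner products gives the first equivalence. By bilinearity, the left-hand side of \eqref{eq:LW} is $-2A(x,g)$, and $dx^+\wedge dx^-=-dx\wedge dg$ on each edge.
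\end{proof}

So every BrLW/BiLW pair has an associated $\mu$-pair $(x,g)$, and we call it \emph{regular} if $(x,g)$ is regular. Applied to \eqref{eq:rep}, the substitution gives
\begin{equation}\label{eq:main}
x^\pm=E\cdot C^\pm,\qquad
C^\pm=\p+\frac{\mu\pm1}2\,\hat g=\frac1{1-\mu|\psi|^2}
\begin{pmatrix}1\pm|\psi|^2&(\mu\pm1)\psi\\(\mu\pm1)\overline\psi&\pm1+\mu^2|\psi|^2\end{pmatrix}.
\end{equation}

\begin{thm}[{cf.\ \cite[Thms 4.11 and 4.12]{PPY}}]\label{thm:main}
Let $(\psi,m)$ be Weierstrass data, let $\lambda\neq0$ be a real number different from all $m_{ij}$, and let $E$ be a frame for $(\psi,\lambda/m)$. Then \eqref{eq:main} is a regular BrLW/BiLW pair with parameter $\mu$. Conversely, every regular BrLW/BiLW pair with parameter $\mu$ has this form on all of $\Z^2$.

Moreover, $L=x^++G=x^-+G$ is $\Omega$-dual to its lightlike Gauss map $G=\spn{x^+-x^-}$, which corresponds to the discrete holomorphic map $E\psi$.
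\end{thm}

\begin{proof}
This is Theorem \ref{thm:quadric}, rewritten by Lemma \ref{lem:change}. The maps \eqref{eq:main} are circular, because they lie in quadrics and their edges are parallel to those of the planar faces of $g$. For the last statement, note that $x^\pm+G=x+G$.
\end{proof}

To pass to the formulas of Rossman and Yasumoto, put
\[
\widehat E=E\begin{pmatrix}1&\psi\\0&1\end{pmatrix},\qquad
N=\begin{pmatrix}0&T\\-1&\mu\overline\psi\end{pmatrix},\qquad\text{so that}\quad
\widehat EN=E\begin{pmatrix}-\psi&1\\-1&\mu\overline\psi\end{pmatrix}.
\]
Then \eqref{eq:frame} and \eqref{eq:main} become
\[
\widehat E_i^{-1}\widehat E_j=\begin{pmatrix}1&\psi_j-\psi_i\\[2pt]\frac{\lambda}{m_{ij}(\psi_j-\psi_i)}&1\end{pmatrix},\qquad
x^+=(\widehat EN)\cdot e_0,\qquad n^+=(\widehat EN)\cdot e_3 .
\]
This is the representation of \cite[Sect 5]{RY}, whose parameter is $t=-\mu$ and whose matrices are scaled to have determinant $1$ (see Remark \ref{rem:signs}). Theorem \ref{thm:main} therefore applies to it as well.

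\begin{rem}[Regularity]\label{rem:regular}
Regularity is not listed in \cite[Thm 4.11]{PPY}, but it is in force in the proof given there. The Gauss map is taken to have negative cross ratios, the map $x$ (there $x^M$) to satisfy $A(x,x)\neq0$, and the spectral parameter to avoid the edge labels of the Gauss map, which means $b\neq1$. By the first statement of Theorem \ref{thm:main}, regularity is necessary for a representation to exist, so nothing is lost by assuming it.

The condition $(x_i,g_j)\neq0$ does not follow from the others. For $(r,s)\in\Z^2$ and a fixed $\theta>0$, let
\[
w=\cosh s\,e_0+\sinh s\,e_1,\qquad w'=(-1)^re_3,
\]
\[
x^+=\cosh\theta\,w+\sinh\theta\,w',\qquad n^+=\sinh\theta\,w+\cosh\theta\,w' .
\]
All faces are non-degenerate rectangles and $K^+=\tanh\theta\coth\theta=1$, so this is a BrLW/BiLW pair with $\mu=0$. Here $g=e^\theta(w+w')$ and $x=\frac12e^{-\theta}(w-w')$. So $\phi$ is regular and $A(x,x)\neq0$, but $(x_i,g_j)=0$ on horizontal edges. This pair has no representation.
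\end{rem}

\begin{rem}[Signs]\label{rem:signs}
Our conventions differ from those of \cite{PPY,RY} in two signs.

First, those papers require $\CR\psi<0$. By \eqref{eq:data}, $\CR\psi$ is determined by the $\mu$-pair. So a regular pair has data of this narrower kind if and only if $(x_i,g_j)(x_i,g_l)\CR\phi<0$ on every face, and the data constructed above are then of this kind.

Second, they use $\Psi=E/\sqrt{\det E}\in SL(2,\C)$, for which $\Psi X\Psi^*=\operatorname{sgn}(\det E)\,E\cdot X$. This sign changes exactly along the edges with $1-\lambda/m_{ij}<0$. On such edges the hyperbolic rotation that transports $x$ in \cite{PPY} reverses time orientation, so no element of $SL(2,\C)$ induces it. By (P2), the action \eqref{eq:action}, normalised as in the cmc $1$ formula of \cite{HRSY}, gives this rotation in all cases.

Both differences disappear if $x^+$ lies in $\Hyp$, $\CR\phi<0$, and $(x_i,g_j)<0$ on all edges. Indeed, \eqref{eq:data} then shows that $\CR\psi<0$ and that $\det E$ has constant sign. The matrix $x_o$ is indefinite if $\mu>0$. If $\mu\le0$, then $(x^+,g)=(x,g)=-1$ shows that $g$ and $x$ are future-directed. In both cases we may take $\rho>0$, so that $\det E>0$ and $x^\pm=\Psi C^\pm\Psi^*$. For $\mu\le0$, the same observation shows that $(x_i,g_j)<0$ holds for every regular pair with $x^+$ in $\Hyp$.
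\end{rem}

\end{document}
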